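# The inversion diameter is asymptotically at most the maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Havet, Hörsch and Rambaud conjectured that a graph of maximum degree $\Delta$ has inversion diameter at most $\Delta$. The best general bound has been $2\Delta-1$. We prove the conjecture asymptotically: every such graph has inversion diameter at most $(1+o(1))\Delta$. It follows that every graph with $m$ edges has inversion diameter at most $(1+o(1))\sqrt{2m}$. Both bounds are asymptotically sharp.

## 1. Introduction

Inverting a vertex set in an oriented graph reverses all arcs inside that set. The *inversion diameter* $\operatorname{diam}(G)$ is the least $r$ such that any orientation of $G$ can be turned into any other by at most $r$ inversions.

Write $\mathbb F=\mathbb F_2$. By [HHR, Observation 2.2], $\operatorname{diam}(G)\le r$ if and only if, for every $\pi:E(G)\to\mathbb F$, there are vectors $y_v\in\mathbb F^r$ with $y_u\cdot y_v=\pi(uv)$ on every edge.

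Havet, Hörsch and Rambaud [HHR] proved that $\operatorname{diam}(K_n)=n-1$ and conjectured that $\operatorname{diam}(G)\le\Delta(G)$ for every graph. To our knowledge, the best previous results for graphs of maximum degree $\Delta\ge1$ with $m$ edges are these:

- $\operatorname{diam}(G)\le2\Delta-1$ in general [HHR].
- $\operatorname{diam}(G)\le\Delta+\lceil\log_2\Delta\rceil-1$ for bipartite graphs with $\Delta\ge2$ [HHR].
- $\operatorname{diam}(G)\le\Delta+\lfloor\log_2\Delta\rfloor$ for triangle-free graphs, by Arana et al. [A+].
- The conjecture holds for $\Delta\le2$ [HHR] and for $\Delta=3$ [WWYL].
- $\operatorname{diam}(G)\le2\sqrt m$, by Bo, Li, Lian and Yan [BLLY], who also showed that the conjecture would give $\sqrt{2m}$.

We close the factor-two gap for all graphs.

**Theorem 1.** For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every graph $G$ satisfies
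$$\operatorname{diam}(G)\le(1+\varepsilon)\Delta(G)+C_\varepsilon .$$

**Corollary 2.** Every graph with $m$ edges satisfies $\operatorname{diam}(G)\le(1+\varepsilon)\sqrt{2m}+C_\varepsilon$.

*Proof of the corollary.* We follow [BLLY]. If $\Delta\le\sqrt{2m}$, apply Theorem 1. Otherwise delete a vertex of maximum degree and use induction. The deletion lowers $\sqrt{2m}$ by at least $\Delta/\sqrt{2m}>1$, and lowers the inversion diameter by at most one [HHR, Lemma 2.1]. ∎

Complete graphs show that both leading constants are optimal. Our $C_\varepsilon$ is of tower type, and we do not prove the exact conjecture.

**Outline.** We assign vectors in a bounded number of batches. Throughout, we control a quantity $\rho$ that measures how degenerate the pairing between two neighbourhoods is. For random vectors, excess degeneracy can only come from a part of the Gram matrix in which almost every entry is prescribed (Section 6). By adding few constraints, we can make such parts fully prescribed (Section 3). A supermodularity argument then chooses the diagonal entries to control all fully prescribed parts at once (Section 5). A counting argument combines these local estimates (Section 7).

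Keeping neighbourhoods linearly independent is the method of [HHR]. The vertex order is inspired by Hall's greedy orders for real orthogonal representations [H]. Lemma 4 uses an increment argument in the style of Szemerédi's regularity lemma, and Section 7 uses counting in the style of Rosenfeld [R].

We also use the Lovász Local Lemma [EL]: events of probability at most $p$, each mutually independent of all but at most $d$ others, can all be avoided if $4p(d+1)\le1$.

## 2. Linear algebra

All vector spaces are finite-dimensional over $\mathbb F$. For any two subspaces, put
$$[U:W]=\dim U-\dim(U\cap W).$$
We write $U+x$ for the span of $U$ and a vector $x$, and $x+U$ for the coset.

Given a symmetric bilinear form, let $\operatorname{rk}(U,U')$ be its rank on $U\times U'$. Define
$$\rho(U,U')=\dim U+\dim U'-\operatorname{rk}(U,U')=\dim U+\dim(U'\cap U^\perp).$$
We use four facts.

**(R1)** The function $\rho$ is symmetric and monotone, and adding one vector to one argument raises it by at most $1$. If $x$ is not orthogonal to $U'\cap U^\perp$, then $\rho(U+x,U'')=\rho(U,U'')$ for every $U''\supseteq U'$.

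Indeed, a new basis vector $x$ adds a row to the Gram matrix. This raises the rank exactly when $x$ is not orthogonal to $U'\cap U^\perp$.

**(R2)** Directly from the definition, $\rho(U,U')-\rho(U,U'\cap W)=[U'\cap U^\perp:W]$.

**(R3)** We have
$$\rho(U_0,U_0')+\rho(U_1,U_1')\le\rho(U_0\cap U_1,U_0'+U_1')+\rho(U_0+U_1,U_0'\cap U_1').$$

This is the classical rank inequality for linking systems [S]. To see it, note that $\rho(U,U')$ is the maximum of $\dim T+\dim T'$ over mutually orthogonal subspaces $T\subseteq U$, $T'\subseteq U'$. Then apply the same sums and intersections to two maximizing pairs.

**(R4)** Suppose the form is nondegenerate on a space of dimension $t$, and $x$ is uniform on a coset of $T^\perp$. Then
$$\Pr(x\perp R)\le2^{-[R:T]}$$
for every subspace $R$, and $x$ lies in any given coset of a subspace $M$ with probability at most $2^{\rho(T,M)-t}$.

The first bound counts independent linear conditions. The second equals $|T^\perp\cap M|/|T^\perp|$.

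## 3. Making approximate containments exact

Fix $0<\gamma\le1/200$, and put
$$\sigma=\gamma^3/20,\qquad\kappa=\sigma^2/100.$$
Let $G$ have maximum degree at most $\Delta$, where $\Delta$ is sufficiently large in terms of $\gamma$. Implicit constants depend only on $\gamma$. We will prove
$$\operatorname{diam}(G)\le(1+100\gamma)\Delta+3+2/\gamma^2,\tag{1}$$
which implies Theorem 1.

Write $N(v)$ and $N[v]$ for open and closed neighbourhoods in $G$. A *$\theta$-biclique* is a pair $(X,Y)$ of possibly overlapping vertex sets, each of size at least $\sigma\Delta$, such that
$$|Y\setminus N[a]|\le\theta\Delta\quad(a\in X),\qquad|X\setminus N[a]|\le\theta\Delta\quad(a\in Y).$$

**Lemma 3.** There are a constant $C=C(\gamma)\ge2$ and a family of vertex sets, called *regions*, such that:

- each region has at most $C\Delta$ vertices;
- each vertex lies in at most $C$ regions;
- for each $\kappa$-biclique $(X,Y)$, some region contains $X\cup Y$.

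*Proof.* Take a maximal family of $\kappa$-bicliques $(X_i,Y_i)$ with $|X_i\cap X_j|<2\kappa\Delta$ for $i\ne j$. A vertex $y$ lies in fewer than $r=\lceil4/\sigma\rceil$ of the sets $Y_i$, since otherwise
$$|N[y]|\ge r\sigma\Delta/2-r^2\kappa\Delta\ge7\Delta/4.$$
Also $|Y_i|\le2\Delta$.

Let $\Gamma(A)=\{z:|N[z]\cap A|\ge\kappa\Delta\}$. By double counting, applying $\Gamma$ to a family of sets multiplies their sizes by at most $2/\kappa$. The same holds for the maximum number of sets containing a vertex. So the regions $\Gamma^2(Y_i)\cup\Gamma^3(Y_i)$ have the first two properties.

Given a $\kappa$-biclique $(X,Y)$, maximality gives an $i$ with $|X\cap X_i|\ge2\kappa\Delta$. Then $Y\subseteq\Gamma(X_i)\subseteq\Gamma^2(Y_i)$ and $X\subseteq\Gamma(Y)$. ∎

**Lemma 4.** For every $\alpha\in(0,1)$ there is $\theta>0$ with the following property. Let $(W_i)_{i\in\Omega}$ be subspaces of a vector space, with $|\Omega|\le n$ and $\dim W_i\le n$. Then there are subspaces $W_i^+\supseteq W_i$ with $[W_i^+:W_i]\le\alpha n$ such that the following holds.

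Whenever $X\subseteq\Omega$ and a subspace $U$ satisfy $[U:W_i]\le\theta n$ for all $i\in X$, there are $X_0\subseteq X$ and a subspace $U_0\subseteq U$ with
$$|X\setminus X_0|\le\alpha n,\qquad[U:U_0]\le\alpha n,\qquad U_0\subseteq W_i^+\quad(i\in X_0).$$
The statement also holds with "coordinate subspace" in place of "subspace" throughout.

*Proof.* One proof gives both versions. Put $\delta=\alpha/3$ and $L=\lceil2/\delta^3\rceil$. Define
$$k_1=1,\qquad q_j=\lceil Lk_j/\delta\rceil,\qquad k_{j+1}=2^{q_j}k_j,\qquad\theta=\delta/(q_1+\dots+q_L).$$

At stage $j\le L$ we have at most $k_j$ disjoint active classes $K\subseteq\Omega$, each with a subspace $M_K$. Initially the only class is $\Omega$, and $M_\Omega=0$.

Discard all active classes of size less than $\delta n/(Lk_j)$. For each other active class $K$, put $d=\lceil\delta|K|\rceil$ and $q=\lceil\delta n/d\rceil\le q_j$. For $p=1,\dots,q$, as long as it is possible, choose a set $X_p\subseteq K$ and a subspace $U_p$ with
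$$|X_p|\ge\delta|K|,\qquad[U_p:W_i]\le\theta n\quad(i\in X_p),\qquad[U_p:M_K+U_1+\dots+U_{p-1}]=d.$$

- If fewer than $q$ choices are made, declare $K$ *finished*. Put $M_K^+=M_K+\sum_pU_p$, so that $[M_K^+:M_K]\le\delta n$.
- Otherwise split $K$ according to membership in $X_1,\dots,X_q$. Each resulting class $K'$ is active at the next stage, with $M_{K'}=M_K+\sum_{p:K'\subseteq X_p}U_p$.

By the choice of $\theta$, we always have $[M_K:W_i]\le\delta n$ for $i\in K$. In particular $\dim M_K\le2n$.

Consider $\sum_{i\in\Omega}\dim M_{K(i)}$, where $K(i)$ is the latest class containing $i$. This sum is at most $2n^2$. Splitting $K$ raises it by at least $d\sum_p|X_p|\ge\delta^2n|K|$. Hence at some stage $j\le L$, the classes that split have total size at most $\delta n$. Discard those classes and stop. At most $2\delta n$ indices have been discarded in all.

For $i$ in a finished class $K$, put $W_i^+=W_i+M_K^+$. For discarded $i$, put $W_i^+=W_i$. Then $[W_i^+:W_i]\le2\delta n$.

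Given $X$ and $U$, let $\mathcal K$ consist of the finished classes with $|X\cap K|\ge\delta|K|$. For $K\in\mathcal K$ we have $[U:M_K^+]<\delta|K|$. Otherwise $X\cap K$ and a suitable subspace of $U$ would have provided a further choice. Take
$$X_0=X\cap\bigcup_{K\in\mathcal K}K,\qquad U_0=U\cap\bigcap_{K\in\mathcal K}M_K^+.$$
Then $|X\setminus X_0|\le3\delta n$ and $[U:U_0]\le\delta n$. ∎

From now on, $n=C\Delta$ and $\alpha=(\sigma/(2C^2))^2$, and $\theta\le\kappa$ is a constant supplied by Lemma 4.

**Lemma 5.** There is a supergraph $G^+$ of $G$ on the same vertices, of maximum degree at most $(1+\gamma)\Delta$, with the following property. From each side of any $\theta$-biclique $(X,Y)$ of $G$, one can delete at most $\sigma\Delta$ vertices so that every remaining $a\in X$ and $c\in Y$ are equal or adjacent in $G^+$.

*Proof.* In each region $\Omega$, apply the coordinate version of Lemma 4 to $W_i=\mathbb F^{N[i]\cap\Omega}\subseteq\mathbb F^\Omega$. Each $i$ acquires at most $\alpha n$ new coordinates.

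Call $u\in\Omega$ overloaded if it is new for more than $\sqrt\alpha\,n$ indices. At most $\sqrt\alpha\,n$ vertices are overloaded. Add the edge $iu$ whenever $u$ is new for $i$ and is not overloaded. Over all regions, each degree rises by at most $2C\sqrt\alpha\,n=\sigma\Delta$.

Given $(X,Y)$, apply the conclusion of Lemma 4 to $X$ and $U=\mathbb F^Y$ in a region containing $X\cup Y$. Then also delete the overloaded vertices from $Y$. ∎

We write $N^+(v)$ and $N^+[v]$ for neighbourhoods in $G^+$. Two vertices are *linked* if they are equal or adjacent in $G^+$.

## 4. The induction

Let $t$ be the least even integer with $t\ge(1+100\gamma)\Delta$. Let $V$ be the space of even-weight vectors in $\mathbb F^{t+1}$. It has dimension $t$, the dot product is nondegenerate on it, and $x\cdot x=0$ for all $x\in V$. Put
$$Q=\gamma^2\Delta,\qquad B=4\gamma\Delta,\qquad g=\lceil\Delta^{2/3}\rceil.$$

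Order the vertices by repeatedly choosing an unchosen vertex with the fewest $G^+$-neighbours among those already chosen. Let $d(a)$ be the number of $G^+$-neighbours preceding $a$. This number is nondecreasing along the order. So the *windows*
$$S_j=\{a:jQ\le d(a)<(j+1)Q\}\qquad(0\le j<k)$$
partition the order into consecutive intervals, where we may take $k\le2/\gamma^2$.

Fix $\pi:E(G)\to\mathbb F$. Set $\pi=0$ on new edges of $G^+$ that join different windows. Its values on new edges inside a window will be chosen when that window is processed.

We will find $x_a\in V$ and $D_a\in\mathbb F$ such that, for each $ac\in E(G^+)$,
$$x_a\cdot x_c=\begin{cases}\pi(ac)+D_aD_c&\text{if $a,c$ lie in the same window},\\ \pi(ac)&\text{otherwise}.\end{cases}\tag{2}$$
Give each window one extra coordinate. Extend $x_a$ by $D_a$ in the coordinate of its own window, and by zero in the others. The resulting vectors represent $\pi$ in dimension $t+1+k$, which proves (1).

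### The invariant

Before window $j$ is processed, (2) holds among the processed vertices. For each unprocessed vertex $v$, the vectors of its processed $G^+$-neighbours are linearly independent. Let $h_v$ be their number and $W_v$ their span. We also require
$$\rho(W_v,W_w)\le(1+\gamma)\max(h_v,h_w)+\lambda,\qquad\lambda=10j\sigma\Delta,\tag{3}$$
for all linked unprocessed $v,w$.

This holds for $j=0$. The rest of the paper proves the induction step. Note that $\lambda+10\sigma\Delta\le\gamma\Delta$.

Put $S=S_j$ and $\ell=jQ$. We may assume $S\neq\emptyset$. From now on, "vertex" means a vertex of $S$ or of a later window. For $P\subseteq S$, write
$$h_v(P)=h_v+|N^+(v)\cap P|,\qquad h_v'=h_v(S)\le(1+\gamma)\Delta.$$
The choice of order gives:

**(O1)** Every vertex has $h_v\ge\ell$. Each $a\in S$ has $h_a<\ell+Q$ and has fewer than $Q$ preceding $G^+$-neighbours in $S$.

**(O2)** If $P$ is the part of $S$ preceding $a\in S$, then $h_a(P)\le h_v(P)$ for every vertex $v\notin P$.

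In each region $\Omega$, apply Lemma 4 to $(W_a)_{a\in S\cap\Omega}$. For $a\in S$, let $W_a^+$ be the sum of $W_a$ and all its enlargements. For $v\notin S$, put $W_v^+=W_v$. Then $[W_v^+:W_v]\le\sigma\Delta$, so linked vertices satisfy
$$\rho(W_v^+,W_w^+)\le(1+\gamma)\max(h_v,h_w)+\lambda_1,\qquad\lambda_1=\lambda+2\sigma\Delta.\tag{4}$$

### Two systems of equations

For $a\in S$, the equations (2) involving processed neighbours confine $x_a$ to a coset $A_a$ of $W_a^\perp$.

The *auxiliary data* consist of a coset $A_a^+\subseteq A_a$ of $(W_a^+)^\perp$ for each $a\in S$, and a value of $\pi$ for each new edge inside $S$. We choose them in Proposition 9.

Given $I\subseteq S$ and bits $(D_a)_{a\in I}$, consider two systems in the unknowns $(x_a)_{a\in I}$.

- The *plain system* requires $x_a\in A_a$, and (2) on the edges of $G[I]$.
- The *enlarged system* requires $x_a\in A_a^+$, and (2) on the edges of $G^+[I]$.

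A plain solution is *regular* if, for each $a\in I$, the vectors $(x_c)_{c\in N(a)\cap I}$ are independent modulo $W_a$. For $\mathcal E\subseteq V^I$, define its mass by
$$m_I(\mathcal E)=\frac{2^{|E(G[I])|}}{\prod_{a\in I}|A_a|}\cdot\#\{\text{regular plain solutions in }\mathcal E\}.$$
Define regular enlarged solutions and $m_I^+$ in the same way, using $G^+$, $W_a^+$ and $A_a^+$.

**Sampling principle.** Take any order on $I$. Draw each $x_a\in A_a$ uniformly subject to its equations with the vectors already drawn, stopping if that is impossible. Each regular solution is produced with probability exactly equal to its mass. Therefore $m_I(\mathcal E)$ is at most the probability that this process produces an element of $\mathcal E$.

At each step, $x_a$ is uniform on a coset of $T^\perp$, where $T$ is spanned by $W_a$ and the vectors of the neighbours of $a$ already drawn. The same principle applies to the enlarged system.

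## 5. Choosing the diagonal

We work in the formal space $V\oplus\mathbb F^S$, identifying each $a\in S$ with its basis vector. A *split pair* is a pair of subspaces
$$\mathbf U=U\oplus\mathbb F^X,\qquad\mathbf U'=U'\oplus\mathbb F^Y,$$
with $U,U'\subseteq V$ and $X,Y\subseteq S$. We keep these names for the components. Put
$$\mathbf K_a=W_a\oplus\mathbb F^{N[a]\cap S},\qquad\mathbf K_a^+=W_a^+\oplus\mathbb F^{N^+[a]\cap S},\qquad\mathbf W_v(P)=W_v^+\oplus\mathbb F^{N^+(v)\cap P}.$$
A split pair is:

- *determined* if $\mathbf U'\subseteq\mathbf K_a^+$ for all $a\in X$, and $\mathbf U\subseteq\mathbf K_a^+$ for all $a\in Y$;
- *almost determined* if $[\mathbf U':\mathbf K_a]\le\theta\Delta$ for all $a\in X$, and $[\mathbf U:\mathbf K_a]\le\theta\Delta$ for all $a\in Y$.

Determined pairs are closed under taking split subpairs, and under both operations on the right of (R3).

Fix auxiliary data and points $p_a\in A_a^+$. For $D\in\mathbb F^S$, extend the dot product on $V$ to a symmetric form by setting
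$$\langle a,u\rangle=p_a\cdot u\quad(u\in V),\qquad\langle a,c\rangle=\pi(ac)\quad(ac\in E(G^+)),\qquad\langle a,a\rangle=D_a,$$
and $\langle a,c\rangle=0$ for all other pairs in $S$. Write $\rho_D$ for the corresponding function $\rho$.

An assignment $x\in V^I$ defines a linear map $x:V\oplus\mathbb F^I\to V$, which is the identity on $V$ and sends $a$ to $x_a$. Write $\rho_x$ for the function $\rho$ of the pulled-back form $x(z)\cdot x(z')$.

If $x$ solves the enlarged system, then on any determined pair in $V\oplus\mathbb F^I$ we have
$$\langle z,z'\rangle=x(z)\cdot x(z')+D(z)D(z').$$
Here $D$ is extended linearly and vanishes on $V$. The two forms differ by rank at most one, so on such pairs
$$\rho_x\le\rho_D+1.\tag{5}$$

**Lemma 6.** For any auxiliary data there is $D\in\mathbb F^S$ with the following property. Let $P$ be an initial segment of $S$, and let $v,w\notin P$ be linked. Then every determined pair with $\mathbf U\subseteq\mathbf W_v(P)$ and $\mathbf U'\subseteq\mathbf W_w(P)$ satisfies
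$$\rho_D(\mathbf U,\mathbf U')\le(1+\gamma)\max(h_v(P),h_w(P))+\lambda_1.$$

*Proof.* We choose the bits in order, and abbreviate $\rho_D$ to $\rho$. The assertion for $P$ depends only on the bits in $P$. For $P=\emptyset$ it follows from (4).

Suppose it holds for $P$, and let $a$ be the next vertex. Let $\mathcal L$ be the family of determined pairs with both members inside $\mathbf W_a(P)$. Let $M$ be the maximum of $\rho$ on $\mathcal L$. By induction,
$$M\le(1+\gamma)h_a(P)+\lambda_1.$$
We claim that $D_a$ can be chosen so that
$$\rho(\mathbf U+a,\mathbf U'+a)\le M+1\qquad\text{for all }(\mathbf U,\mathbf U')\in\mathcal L.\tag{6}$$

Suppose not. For $i=0,1$, let $(\mathbf U_i,\mathbf U_i')$ violate (6) when $D_a=i$. By (R1),
$$\rho(\mathbf U_i+a,\mathbf U_i')=M+1,$$
and these two values do not depend on $D_a$. Apply (R3) to these two pairs. Both terms on its right side are at most $M+1$, because $\mathcal L$ is closed under the two operations. Hence
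$$\rho\big((\mathbf U_0\cap\mathbf U_1)+a,\ \mathbf U_0'+\mathbf U_1'\big)=M+1>\rho(\mathbf U_0\cap\mathbf U_1,\ \mathbf U_0'+\mathbf U_1').$$
So some vector $z\in a+(\mathbf U_0\cap\mathbf U_1)$ is orthogonal to both $\mathbf U_0'$ and $\mathbf U_1'$.

Changing $D_a$ changes $\langle z,a\rangle$. Take the value $D_a=i$ for which $\langle z,a\rangle=1$. By (R1), adding $a$ to the second member of $(\mathbf U_i+a,\mathbf U_i')$ does not increase $\rho$. This contradicts the choice of that pair and proves the claim.

Choose $D_a$ as in (6), and consider a pair as in the lemma for $P\cup\{a\}$.

- If $a\notin X\cup Y$, the induction hypothesis applies.
- If $a\in X\cap Y$, deleting $a$ from both gives a member of $\mathcal L$. Use (6) and the fact that $h_a(P)+1\le h_v(P\cup\{a\})$, which follows from (O2).
- If $a\in X\setminus Y$, then $\mathbf U'\subseteq\mathbf W_a(P)$. Delete $a$ and apply induction to the linked vertices $v,a$. By (O2), this gives the bound $(1+\gamma)h_v(P)+\lambda_1$. Restoring $a$ costs at most $1$, while $h_v(P\cup\{a\})=h_v(P)+1$.

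The case $a\in Y\setminus X$ is symmetric. ∎

## 6. Local estimates

For an assignment $x$ on $P\subseteq S$, put
$$W_v(P)=x(\mathbf W_v(P))=W_v^++\operatorname{span}\{x_c:c\in N^+(v)\cap P\}.$$
Throughout this section, $v,w$ are linked and $I\subseteq(N^+(v)\cup N^+(w))\cap S$. We write $Z=N^+(v)\cap I$ and $Z'=N^+(w)\cap I$.

**Lemma 7.** For all auxiliary data and all $D$, the event
$$\rho(W_v(I),W_w(I))>(1+\gamma)\max(h_v',h_w',\ell+B)+\lambda+10\sigma\Delta$$
has $m_I^+$-mass at most $\Delta^{-5}$.

*Proof.* Sample the enlarged system in the vertex order of Section 4. When the set drawn so far is $P$, track the spaces
$$U=W_v(P),\qquad U'=W_w(P),\qquad T_c=W_c(P)\quad(c\in I\setminus P).$$
By (R1), (R2) and (R4), the following rule holds at all steps, except with probability $O(\Delta^3)2^{-g}\le\Delta^{-5}$.

> If tracked spaces $T,T'$ satisfy $\rho(T,T')\ge\rho(T,T_a)+g$ just before $x_a$ is drawn, then adding $x_a$ to $T$ does not increase their $\rho$, even if $x_a$ has first been added to $T'$.

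Assume that the rule holds. Put
$$H=(1+\gamma)\ell+\lambda_1+4Q,\qquad H_v=\max\{H,(1+\gamma)h_v+\lambda_1\}.$$
By (4) and (O1), linked vertices $a,c\in I$ not yet drawn satisfy $\rho(T_a,T_c)\le H$.

Fix $c\in Z$. Initially $\rho(U,T_c)\le H_v$. Whenever $\rho(U,T_c)\ge H+g$, the rule shows that an addition to $T_c$ has no effect. There are at most $|Z|$ additions to $U$. Thus, until $c$ is drawn,
$$\rho(U,T_c)\le H_v+|Z|+g+1.$$
The symmetric bound holds for $U'$ and $c\in Z'$.

By the rule again, drawing $x_a$ can increase $\rho(U,U')$ only if $a\in Z$ and $\rho(U,U')<\rho(U,T_a)+g$, or the symmetric condition holds. A step increases it by at most $2$. Its final value is therefore at most
$$\max(H_v+|Z|,\ H_w+|Z'|)+2g+3.$$
Since $4Q=\gamma B$ and $\ell+|Z|\le h_v+|Z|\le h_v'$, we have
$$H_v+|Z|\le(1+\gamma)\max(h_v',\ell+B)+\lambda_1,$$
and similarly for $w$. The lemma follows because $g=o(\Delta)$. ∎

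Call the linked pair $v,w$ *critical* if $v,w\notin S$ and $h_v',h_w'<\ell+B$. These are the pairs for which Lemma 7 does not suffice.

For a critical pair, $|Z|,|Z'|\le B$. Put
$$\phi=(1+\gamma)\ell+\lambda\le(1+4\gamma)\Delta.$$
By (3),
$$\rho(W_a,W_c)\le\phi+2B\qquad\text{for linked }a,c\in I\cup\{v,w\}.\tag{7}$$

Write $r(x)=\rho_x(\mathbf W_v(I),\mathbf W_w(I))$. Call $x\in V^I$ *exceptional* if both of the following hold:

- $r(x)\ge\phi+\sigma\Delta$;
- every almost determined subpair of $(\mathbf W_v(I),\mathbf W_w(I))$ has $\rho_x<r(x)-\sigma\Delta$.

This definition involves neither $D$ nor the auxiliary data.

**Lemma 8.** For a critical pair and any $D\in\mathbb F^I$, the exceptional assignments have $m_I$-mass at most $2^{-27\gamma\Delta}$.

*Proof.* Orthogonality in the formal space refers here to the form pulled back by $x$. For $a\in I$, put
$$T_a=W_a+\operatorname{span}\{x_c:c\in N(a)\cap I\},$$
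so that $[T_a:W_a]\le2B$.

**Step 1: excluding coincidences.** Let $U=W_v\cap\bigcap_{c\in J}W_c$ for some $J\subseteq I$, and let $a\in Z$. Suppose that
$$[U^\perp\cap W_a:W_w]\le7B,\qquad[U^\perp\cap W_w:W_a]\le7B.\tag{8}$$
These conditions do not depend on $x$. Let $\eta\in\mathbb F^{Z'}$ and $\eta'\in\mathbb F^{N(a)\cap I}$ be distinct. A *coincidence* is an event
$$U^\perp\cap(x(\eta)+W_w)\cap(x(\eta')+W_a)\ne\emptyset\tag{9}$$
for such $U,a,\eta,\eta'$, or the corresponding event with $v$ and $w$ interchanged.

Fix one such event. Choose a coordinate $c$ at which $\eta$ and $\eta'$ differ, and sample the plain system with $c$ last.

If $\eta_c=1$, the set $U^\perp\cap(x(\eta')+W_a)$ is known before $x_c$ is drawn. It is empty or a coset of $U^\perp\cap W_a$. So (9) confines $x_c$ to a known coset of $M=W_w+(U^\perp\cap W_a)$. In this case $c$ is linked to $w$.

If $\eta'_c=1$, the same reasoning confines $x_c$ to a known coset of $M=W_a+(U^\perp\cap W_w)$. In this case $c$ is linked to $a$.

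In both cases, (7) and (8) give $\rho(T_c,M)\le\phi+11B$. There are at most $2B\cdot2^{5B}\le2^{6B}$ events. By (R4), their total mass is at most
$$2^{\phi+17B-t}\le2^{-28\gamma\Delta}.$$

**Step 2: a reduction procedure.** Let $x$ be exceptional and have no coincidence. Start with $(\mathbf U,\mathbf U')=(\mathbf W_v(I),\mathbf W_w(I))$.

If the current pair is not almost determined, then up to symmetry some $a\in X$ has $[\mathbf U':\mathbf K_a]>\theta\Delta$. Perform the first applicable operation below.

- **(a)** If deleting $a$ from $X$ preserves $\rho_x$, delete it.
- **(b)** If replacing $\mathbf U'$ by $\mathbf U'\cap\mathbf K_a$ lowers $\rho_x$ by at most $g$, make this replacement.
- **(c)** Otherwise delete $a$ from both $X$ and $Y$. Call this a *failure*.

Repeat until the pair is almost determined or $g$ failures have occurred.

Operation (b) lowers the total dimension by more than $\theta\Delta$, so it occurs at most $5/\theta$ times. The total loss in $\rho_x$ is thus at most $(5/\theta+2)g\le\sigma\Delta$. Since $x$ is exceptional, $g$ failures occur, and $\rho_x\ge\phi$ throughout.

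**Step 3: what a failure implies.** Consider a failure at $a\in X$. Let $(\mathbf U_0,\mathbf U_0')$ be the pair after the deletion, and put $R=\mathbf U_0'\cap\mathbf U_0^\perp$. We claim that
$$x_a\perp x(R)\qquad\text{and}\qquad[x(R):T_a]\ge g.\tag{10}$$

Since (a) did not apply, (R1) shows that $a$ is orthogonal to $\mathbf U'\cap\mathbf U_0^\perp$. This gives the first assertion. It also shows that $R$ is a subspace of codimension at most one in $\mathbf U'\cap\mathbf U^\perp$. Since (b) did not apply, (R2) now gives
$$[R:\mathbf K_a]\ge g.$$

Suppose that $[x(R):T_a]<g$. Then some $z\in R\setminus\mathbf K_a$ has $x(z)\in T_a$. Write
$$z=u+\eta,\qquad x(z)=u'+x(\eta'),$$
where $u\in W_w$, $\eta\in\mathbb F^{Z'}$, $u'\in W_a$ and $\eta'\in\mathbb F^{N(a)\cap I}$. If $\eta=\eta'$, then $u=u'$ and $z\in\mathbf K_a$, which is false. So $\eta\ne\eta'$, and $x(z)$ witnesses (9) for the current space $U$.

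It remains to check (8). We have $\dim R\ge\phi-\dim U-B$. The space $R\cap V$ has codimension at most $B$ in $R$ and lies in $U^\perp\cap W_w$. It also lies in $x(R)$, so $[R\cap V:W_a]\le g+2B$. Therefore
$$\dim(U^\perp\cap W_w\cap W_a)\ge\phi-\dim U-4B-g.$$
Since $U\subseteq W_v$, (7) shows that both $U^\perp\cap W_w$ and $U^\perp\cap W_a$ have dimension at most $\phi+2B-\dim U$. As $g\le B$, this proves (8). We have found a coincidence, a contradiction. So (10) holds.

**Step 4: many failures are unlikely.** Record the distinct failure vertices $a_1,\dots,a_g$, their sides, and the pair just after each failure.

Each vertex of $I$ can play four roles: it can be deleted from $X$ or from $Y$, and its space can be intersected with $U$ or with $U'$. The recorded pairs are specified by giving, for each vertex and role, the first failure by which this has happened, if any. So the number of possible records is at most
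$$(4B)^g(g+1)^{8B}=2^{O(\Delta\log\Delta)}.$$

Fix a record. Sample first the vertices outside $\{a_1,\dots,a_g\}$, and then $a_g,a_{g-1},\dots,a_1$. The $i$th recorded pair involves none of $a_1,\dots,a_i$. So its space $x(R)$ is known before $x_{a_i}$ is drawn.

That vector is uniform on a coset of $T^\perp$, for a known subspace $T\subseteq T_{a_i}$. Condition (10) requires $[x(R):T]\ge g$ and $x_{a_i}\perp x(R)$. By (R4), this has conditional probability at most $2^{-g}$.

Each record therefore accounts for mass at most $2^{-g^2}\le2^{-\Delta^{4/3}}$. Summing over records and adding the bound from Step 1 proves the lemma. ∎

For linked vertices, define
$$\beta_{vw}=\begin{cases}(1+\gamma)\max(h_v',h_w')+\lambda+10\sigma\Delta&\text{if }v,w\notin S,\\(1+8\gamma)\Delta&\text{otherwise}.\end{cases}$$
The threshold in Lemma 7 is at most $(1+\gamma)(1+5\gamma)\Delta+\gamma\Delta\le(1+8\gamma)\Delta$. In particular, $\beta_{vw}\le(1+8\gamma)\Delta$ always.

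**Proposition 9.** The auxiliary data and $D$ can be chosen so that, for all linked $v,w$ and all $I\subseteq(N^+(v)\cup N^+(w))\cap S$,
$$m_I^+\{\rho(W_v(I),W_w(I))>\beta_{vw}\}\le\Delta^{-5}.$$

*Proof.* For noncritical pairs, Lemma 7 gives this for any choices.

Choose all items of auxiliary data independently and uniformly. Fix $I$ and $D\in\mathbb F^I$, and let $s$ be the number of new edges inside $I$. A given plain solution solves the enlarged system with probability $2^{-s}\prod_{a\in I}|A_a^+|/|A_a|$. Moreover, regular enlarged solutions are regular plain solutions. Hence, for every fixed set $\mathcal E$,
$$\mathbb E\,m_I^+(\mathcal E)\le m_I(\mathcal E).$$

For a critical pair, sum the $m_I^+$-mass of the exceptional assignments over all $I$ and all $D\in\mathbb F^I$. There are at most $2^{4B}=2^{16\gamma\Delta}$ terms. By Lemma 8 and Markov's inequality, the sum exceeds $\Delta^{-5}$ with probability at most $\Delta^52^{-11\gamma\Delta}$.

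This event depends only on the data inside $N^+(v)\cup N^+(w)$. It therefore shares variables with $O(\Delta^3)$ other such events. By the Local Lemma, we can fix data avoiding all of them. Then choose $D$ by Lemma 6.

It now suffices to show that, for a critical pair, every nonexceptional enlarged solution $x$ satisfies $\rho(W_v(I),W_w(I))\le\beta_{vw}$. Applying the map $x$ preserves the rank of the pairing and cannot increase dimensions. So it is enough to show that
$$r(x)\le F+10\sigma\Delta,\qquad\text{where }F=(1+\gamma)\max(h_v',h_w')+\lambda.$$
This is clear if $r(x)<\phi+\sigma\Delta$. Otherwise there is an almost determined subpair with $\rho_x(\mathbf U,\mathbf U')\ge r(x)-\sigma\Delta$. We show that its value is at most $F+9\sigma\Delta$.

*Case 1: one of $X,Y$ has fewer than $\sigma\Delta$ elements.* By symmetry, let it be $Y$. If $X$ is empty, use (3). Otherwise let $a$ be the first vertex of $X$ in the order. By (O2), $\max(h_v,h_a)\le h_v'-|X|$. Since $[U':W_a]\le\theta\Delta$, (3) gives
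$$\rho_x(\mathbf U,\mathbf U')\le\rho(W_v,W_a)+\theta\Delta+|X|+|Y|\le F+2\sigma\Delta.$$

*Case 2: both have at least $\sigma\Delta$ elements.* Then $(X,Y)$ is a $\theta$-biclique, so it lies in a region. Apply Lemma 5 to $(X,Y)$. In that region, also apply the conclusion of Lemma 4 to $(X,U')$ and to $(Y,U)$.

Intersecting the results gives a determined subpair, at a total loss of at most $6\sigma\Delta$ dimensions. By (5) and Lemma 6 with $P=S$,
$$\rho_x(\mathbf U,\mathbf U')\le6\sigma\Delta+1+F+2\sigma\Delta\le F+9\sigma\Delta.\qquad∎$$

## 7. From local estimates to a solution

Fix the choices given by Proposition 9. Call a solution of the enlarged system on $P\subseteq S$ *good* if:

1. for every vertex $v$, the vectors $(x_c)_{c\in N^+(v)\cap P}$ are independent modulo $W_v^+$;
2. $\rho(W_v(P),W_w(P))\le\beta_{vw}$ for all linked $v,w$.

Good solutions are regular, and their restrictions are good. Let $\mu(P)$ be their $m_P^+$-mass. By (4), $\mu(\emptyset)=1$.

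**Lemma 10.** If $P\subseteq S$ and $a\in S\setminus P$, then
$$\mu(P\cup\{a\})\ge(1-\Delta^{-2})\mu(P).$$

*Proof.* We use induction on $|P|$. Put $P^*=P\cup\{a\}$.

By condition 1, each good solution on $P$ has exactly $|A_a^+|2^{-|N^+(a)\cap P|}$ extensions solving the enlarged system on $P^*$. The possible vectors $x_a$ form a coset of $W_a(P)^\perp$.

For $v\in N^+(a)$, condition 2 and (R4) show that the proportion of these vectors lying in $W_v(P)$ is at most $2^{\beta_{av}-t}\le2^{-92\gamma\Delta}$. So the extensions that satisfy condition 1 have total mass at least
$$(1-2\Delta\cdot2^{-92\gamma\Delta})\mu(P).\tag{11}$$

Such an extension can violate condition 2 only for a linked pair with $a\in N^+(v)\cup N^+(w)$. There are $O(\Delta^2)$ such pairs. Fix one, and put
$$I=(N^+(v)\cup N^+(w))\cap P^*.$$
Let $J$ consist of the vertices of $P^*\setminus I$ with a $G^+$-neighbour in $I$. Let $P_0=P^*\setminus(I\cup J)$. Then $P_0\subseteq P$, there are no $G^+$-edges between $P_0$ and $I$, and $|I\cup J|=O(\Delta^2)$.

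An extension violating condition 2 for this pair restricts to a good solution on $P_0$. It also restricts to a regular solution on $I$ that lies in the event of Proposition 9.

Given these two restrictions, restore the vertices of $J$ one at a time. By condition 1, a vertex $c$ with $s$ neighbours already present has at most $|A_c^+|2^{-s}$ possible values. These factors cancel the corresponding factors in the definition of mass. The violating extensions therefore have mass at most
$$\Delta^{-5}\mu(P_0)\le\Delta^{-5}(1-\Delta^{-2})^{-|I\cup J|}\mu(P)=O(\Delta^{-5})\mu(P),$$
where the inequality uses the induction hypothesis.

Summing over the $O(\Delta^2)$ pairs and subtracting from (11) proves the lemma. ∎

By Lemma 10, $\mu(S)>0$, so there is a good solution on $S$. It satisfies (2) inside $S$ and between $S$ and earlier windows. For vertices in later windows, conditions 1 and 2 give the invariant of Section 4 with $j+1$ in place of $j$.

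This completes the induction, and proves (1) and Theorem 1. ∎
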